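\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the limit laws for intermediate range migration
in the two-dimensional stepping stone model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cox [\textit{Ann. Appl. Probab.} \textbf{20} (2010) 785--805] found the
limit law and the asymptotic mean of the coalescence time of two lineages
in the stepping stone model on a two-dimensional torus of side $L$, when
the migration range grows with $L$. We give a short proof of his two
theorems. An estimate that does not involve the starting point reduces the
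Green function to a point mass plus one explicit sum, and Poisson summation
evaluates that sum. The result is a single formula which holds on both
sides of the threshold $(\log L)^{1/2}$, is uniform over the whole torus,
and gives the means together with the laws.
\end{abstract}

\noindent\textit{AMS subject classifications.} Primary 60K35, 60G50, 92D10.

\noindent\textit{Key words and phrases.} Stepping stone model, random walk
on a torus, hitting time, Green function, Poisson summation.

\section{Introduction}

How far must individuals migrate before a population spread over a
two-dimensional torus has the genealogy of a well-mixed one? For two
lineages in the stepping stone model this was answered by Cox \cite{C10},
and our aim is a simpler proof of his results. We first recall the model,
keeping the notation of \cite{C10}.

For $r>0$ put $\T_r=(-r/2,r/2]^2\cap\Z^2$ and $B(r)=[-r,r]^2$. A prime on a
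set means that the origin is removed, and $|x|$ is the Euclidean norm. For
an integer $L\ge2$, place one individual at each site of $\T_L$, with
addition modulo $L$. At rate one, each individual is replaced by a copy of
the one found at a random displacement. The displacement has a symmetric
law $q_{M_L}$, and the positive integer $M_L$ measures its range. Looking
backward in time, the difference of two lineages is a rate two random walk
until it reaches $0$, when they coalesce. So let $X^L_t$ be the rate one
walk on $\T_L$ with jump law $q_{M_L}$, started at $x$ under $P_x$, and let
\[
H_L=\inf\{t\ge0: X^L_t=0\}.
\]
Under $P_x$, $H_L/2$ has the law of the coalescence time of lineages
sampled at $0$ and $x$.

The two extreme cases were understood first. For a fixed jump law, $H_L$
lives on the scale $L^2\log L$, and its limit law retains a memory of the
starting point; see \cite{C89,CD02,ZCD}. For jumps uniform on a positive
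fraction of the torus, Matsen and Wakeley \cite{MW06} showed that $H_L/L^2$
is asymptotically exponential with mean one from every $x\ne0$, as it is
under homogeneous mixing. Durrett \cite[Section 5.6]{Du08} conjectured that
the second behavior occurs precisely when $M_L^2/\log L\to\infty$.

Cox proved this under the following hypotheses, in which
$\phi_{M_L}(\theta)=\sum_x e^{i\theta\cdot x}q_{M_L}(x)$.
\begin{enumerate}
\item[(P0)] $q_{M_L}$ is a symmetric probability distribution on
$B'(M_L/2)\cap\Z^2$ whose two coordinates have the same positive variance.
\item[(P1)] For some $\sigma^2>0$ the following holds. Given $\eps>0$, one
can find $\delta>0$ so that, once $L$ is large,
\[
\biggl|\frac{1-\phi_{M_L}(\theta)}{\sigma^2M_L^2|\theta|^2/2}-1\biggr|<\eps
\qquad\text{on }B'(\delta/M_L).
\]
\item[(P2)] Given $\delta>0$, one can find $\delta',\zeta>0$ so that, once
$L$ is large, $1-\phi_{M_L}>\zeta$ on $B(\delta')\setminus B(\delta/M_L)$.
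\item[(P3)] For each $a>0$, $\phi_{M_L}\to0$ uniformly on
$B(\pi)\setminus B(a)$.
\item[(P4)] $M_L^2/\log L$ converges to some $\rho\in[0,\infty]$.
\end{enumerate}
The basic example is the uniform law on $B'(M_L/2)\cap\Z^2$ with
$M_L\to\infty$. The next two statements are Theorems 1.2 and 1.3 of
\cite{C10}. All limits are taken as $L\to\infty$.

\begin{theorem}\label{thm:mixing}
Suppose that \textup{(P0)--(P4)} hold and $\rho=\infty$. For each
$\lambda>0$, uniformly in $x\in\T_L'$,
\[
E_x\bigl(e^{-\lambda H_L/L^2}\bigr)\to\frac1{1+\lambda}
\qquad\text{and}\qquad E_x(H_L/L^2)\to1.
\]
\end{theorem}

When $\rho<\infty$, the answer depends on the distance from the origin. For
$0\le\alpha\le1$ and $v>0$ set
\[
\mathcal A_L(\alpha,v)=
\begin{cases}
\T'_v,&\alpha=0,\\
\T_{L^\alpha v}\setminus\T_{L^\alpha/v},&0<\alpha<1,\\
\T_L\setminus\T_{L/v},&\alpha=1,
\end{cases}
\]
and define
\[
t_L=\frac{\log L}{M_L^2},\qquad \beta=\rho+\frac1{\pi\sigma^2},\qquad
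\alpha'=\frac{\alpha+\rho\pi\sigma^2}{1+\rho\pi\sigma^2}.
\]

\begin{theorem}\label{thm:main}
Suppose that \textup{(P0)--(P4)} hold, $\rho<\infty$ and $M_L\to\infty$.
Let $0\le\alpha\le1$, $k>0$ and $v_L=(\log L)^k$. For each $\lambda>0$,
uniformly in $x\in\mathcal A_L(\alpha,v_L)$,
\[
E_x\bigl(e^{-\lambda H_L/(L^2t_L)}\bigr)\to
1-\alpha'+\frac{\alpha'}{1+\beta\lambda}
\qquad\text{and}\qquad E_x\bigl(H_L/(L^2t_L)\bigr)\to\alpha'\beta.
\]
\end{theorem}

We obtain both theorems from one statement, which does not need (P4). Let
\begin{equation}\label{eq:defs}
\kappa_L=\pi\sigma^2M_L^2,\qquad
\tau_L=1+\frac{\log L}{\kappa_L},\qquad
p_L(x)=\frac{\kappa_L+\log|x|}{\kappa_L+\log L}.
\end{equation}
Note that $1/\tau_L\le p_L(x)\le1$ for $x\in\T'_L$.

\begin{theorem}\label{thm:unified}
Suppose that \textup{(P0)--(P3)} hold and $M_L\to\infty$. For each
$\lambda_0>0$,
\begin{equation}\label{eq:law}
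\sup_{x\in\T'_L}\ \sup_{0<\lambda\le\lambda_0}
\biggl|\frac{1-E_x(e^{-\lambda H_L/(L^2\tau_L)})}{\lambda}
-\frac{p_L(x)}{1+\lambda}\biggr|\to0,
\end{equation}
and
\begin{equation}\label{eq:mean}
\sup_{x\in\T'_L}\bigl|E_x\bigl(H_L/(L^2\tau_L)\bigr)-p_L(x)\bigr|\to0.
\end{equation}
\end{theorem}

In words, $H_L/(L^2\tau_L)$ is approximately a standard exponential
variable with probability $p_L(x)$, and is negligible otherwise. A weight of
the same form appears in Theorem 5 of \cite{CD02} (see also (1.1) of
\cite{ZCD}), where the range is fixed and the number of migrants per colony
grows.

The proof in \cite{C10} is the only earlier one we know. It studies the
Green function separately for $\rho=\infty$ and $\rho<\infty$, and
separately at $0$ and away from $0$. The hardest of these four cases uses
bounds for exponential sums over discs, summation by parts, and a division
of the starting points into annuli, each with its own frequency cutoff; it
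is written out for $0<\alpha<1$. The means are then obtained from tail
bounds, which for $\rho<\infty$ rest on an additional mixing theorem.

We keep Cox's starting point, the Fourier series of the Green function, and
his three frequency regions, but we use those regions just once. The idea is
that, with $\psi=\sigma^2M_L^2|\theta|^2/2$,
\[
\frac1{1-\phi_{M_L}}\quad\text{is close in $\ell^1$ to}\quad 1+\frac1\psi .
\]
The term $1$ accounts for the initial holding time, and $1/\psi$ for
Brownian motion. An $\ell^1$ bound on Fourier coefficients controls all
starting points at once. The term $1/\psi$ is then handled by an exact
Gaussian identity, so no cancellation has to be estimated. Finally, the
bound is uniform as $\lambda\downarrow0$, so the means need neither tail
bounds nor a mixing theorem.

The tools themselves are old. Lattice Green functions were used for hitting
times on tori by Montroll \cite{Mo69}, and the Gaussian treatment of lattice
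sums in Lemma \ref{lem:log} is the method of Ewald \cite{Ew21}. General
exponential approximations for reversible chains are given in \cite{AB92}
and refined in \cite{BHT}. They concern a stationary start, and do not
evaluate $\tau_L$ or $p_L(x)$. We use no result from these papers or from
\cite{C10}; the only theorem we quote is Poisson summation for a Gaussian.

Section \ref{sec:prelim} contains the Green function formulas and the
lattice sum. We prove Theorem \ref{thm:unified} in Section
\ref{sec:unified}, and read off Theorems \ref{thm:mixing} and
\ref{thm:main} in Section \ref{sec:cox}.

\section{Preliminaries}\label{sec:prelim}

From now on we write $M,\phi,\kappa,\tau$ for
$M_L,\phi_{M_L},\kappa_L,\tau_L$. By symmetry, $\phi$ is real. For $\mu>0$
let $G_L(x,\mu)=\int_0^\infty e^{-\mu s}P_x(X^L_s=0)\,ds$. The strong Markov
property at $H_L$ gives
\begin{equation}\label{eq:ratio}
E_x(e^{-\mu H_L})=\frac{G_L(x,\mu)}{G_L(0,\mu)}.
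\end{equation}
For $x\in\T_L$ we have
\begin{equation}\label{eq:orth}
\frac1{L^2}\sum_{y\in\T_L}e^{2\pi i x\cdot y/L}=1_{\{x=0\}}.
\end{equation}
Also, $E_x(e^{i\theta\cdot X^L_s})=e^{i\theta\cdot x}e^{-s(1-\phi(\theta))}$
when $\theta=2\pi y/L$ with $y\in\T_L$. Applying \eqref{eq:orth} at $X^L_s$,
taking expectations and integrating in $s$, we get
\begin{equation}\label{eq:green}
G_L(x,\mu)=\frac1{L^2}\sum_{y\in\T_L}
\frac{e^{2\pi i x\cdot y/L}}{\mu+1-\phi(2\pi y/L)}.
\end{equation}

The following form of the logarithmic singularity of the Green function of
a flat torus includes the case $x=0$.

\begin{lemma}\label{lem:log}
Uniformly in $L\ge2$ and $x\in\T_L$,
\[
S_L(x):=\sum_{y\in\T'_L}\frac{e^{2\pi i x\cdot y/L}}{|y|^2}
=2\pi\log\frac{L}{|x|\vee1}+O(1).
\]
\end{lemma}

\begin{proof}
The Poisson summation formula \cite[Chapter VII, Section 2]{SW71}, applied
to a Gaussian, says that for $s>0$,
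\begin{equation}\label{eq:poisson}
\frac1{L^2}\sum_{y\in\Z^2}e^{-\pi s|y|^2/L^2}e^{2\pi i x\cdot y/L}
=\frac1s\sum_{z\in\Z^2}e^{-\pi|x+Lz|^2/s}.
\end{equation}
Integrate both sides over $1\le s\le L^2$.

The left side gives
\[
1-L^{-2}+\sum_{y\ne0}\frac{e^{-\pi|y|^2/L^2}-e^{-\pi|y|^2}}{\pi|y|^2}\,
e^{2\pi i x\cdot y/L},
\]
which differs from $S_L(x)/\pi$ by at most
\[
1+\sum_{y\in\T'_L}\frac{1-e^{-\pi|y|^2/L^2}}{\pi|y|^2}
+\sum_{y\notin\T_L}\frac{e^{-\pi|y|^2/L^2}}{\pi|y|^2}
+\sum_{y\ne0}\frac{e^{-\pi|y|^2}}{\pi|y|^2}.
\]
The first sum has fewer than $L^2$ terms, each at most $L^{-2}$. The second
is at most $4(1+L)^2/(\pi L^2)$, since $|y|\ge L/2$ there and
$\sum_{n\in\Z}e^{-\pi n^2/L^2}\le1+L$. The third is a finite constant. So
the left side gives $S_L(x)/\pi+O(1)$.

On the right side, $|x+Lz|\ge L|z|/2$, as one sees coordinate by coordinate.
Since $e^{-u}\le2/u^2$ and $s\le L^2$, each term with $z\ne0$ is
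$O(L^{-2}|z|^{-4})$, and together these terms contribute $O(1)$ to the
integral. For $z=0$ put $r=|x|\vee1\le L$. If $1\le s<r^2$, then
$e^{-\pi|x|^2/s}\le s/(\pi r^2)$. If $s\ge r^2$, then
$0\le1-e^{-\pi|x|^2/s}\le\pi r^2/s$. Hence
\[
\int_1^{L^2}e^{-\pi|x|^2/s}\,\frac{ds}s
=\int_{r^2}^{L^2}\frac{ds}s+O(1)=2\log\frac Lr+O(1).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:unified}}\label{sec:unified}

Fix $\lambda_0$. For $0<\lambda\le\lambda_0$ and $y\in\T'_L$, put
\[
\mu=\frac\lambda{L^2\tau},\qquad
D(y)=\mu+1-\phi(2\pi y/L),\qquad
\psi(y)=\frac{2\pi\kappa|y|^2}{L^2}.
\]
Thus $\psi(y)$ is the value of $\sigma^2M^2|\theta|^2/2$ at
$\theta=2\pi y/L$. In this section all error terms, and all thresholds for
``large $L$,'' are uniform in $x$, $y$ and $\lambda$.

Since $\kappa\tau\ge\log L$, the parameter $\mu$ is negligible at every
nonzero frequency:
\begin{equation}\label{eq:small}
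\frac\mu{\psi(y)}\le\frac{\lambda_0}{2\pi\kappa\tau}\to0.
\end{equation}
For the same reason, and because $\tau\ge1$, we have
$\kappa^{-1}+L^{-2}=o(\tau)$. So \eqref{eq:orth} and Lemma \ref{lem:log}
give, for $x\in\T_L$,
\begin{equation}\label{eq:model}
\frac1{L^2}\sum_{y\in\T'_L}\Bigl(1+\frac1{\psi(y)}\Bigr)
e^{2\pi i x\cdot y/L}
=1_{\{x=0\}}+\frac1\kappa\log\frac L{|x|\vee1}+o(\tau).
\end{equation}
At $x=0$ the right side is $\tau+o(\tau)$. The next lemma is the only place
where (P1)--(P3) are used.

\begin{lemma}\label{lem:compare}
Let $\Delta(y)=|1/D(y)-1-1/\psi(y)|$. Then
$L^{-2}\sum_{y\in\T'_L}\Delta(y)=o(\tau)$.
\end{lemma}

\begin{proof}
Fix $0<\eps<1$ and write $\theta=2\pi y/L$. By (P1) and \eqref{eq:small},
there is a $\delta>0$ such that, for large $L$, $|D-\psi|\le\eps\psi/2$
whenever $\theta\in B'(\delta/M)$. For these $\theta$ it follows that
$|1/D-1/\psi|\le\eps/\psi$. Take $\delta'$ and $\zeta$ from (P2). For large
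$L$ and $\theta\in B(\delta')\setminus B(\delta/M)$, we have $D>\zeta$ and
$\psi\ge\sigma^2\delta^2/2$. Therefore
\begin{equation}\label{eq:inner}
\Delta\le\frac\eps\psi+C\quad\text{for }\theta\in B'(\delta'),
\qquad\text{where } C=1+\frac1\zeta+\frac2{\sigma^2\delta^2}.
\end{equation}

Now choose $0<a\le\delta'$ with $Ca^2\le\eps$. Uniformly for
$\theta\in B(\pi)\setminus B(a)$, we have $D\to1$ by (P3) and
$\psi\to\infty$ because $M\to\infty$. Thus $\Delta\le\eps$ there for large
$L$, and altogether
\[
\Delta(y)\le\eps\Bigl(1+\frac1{\psi(y)}\Bigr)+C\,1_{\{\theta\in B(a)\}}
\qquad\text{for all }y\in\T'_L.
\]
For large $L$, the number of $y$ with $\theta\in B(a)$ is at most
$(1+aL/\pi)^2\le a^2L^2$. Summing over $y$ and using \eqref{eq:model} at
$x=0$, we find that for large $L$,
\[
\frac1{L^2}\sum_{y\in\T'_L}\Delta(y)\le2\eps\tau+Ca^2\le3\eps\tau.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:law}]
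The term $y=0$ in \eqref{eq:green} equals $\tau/\lambda$. Write
$G_L(x,\mu)=\tau/\lambda+g(x)$. By Lemma \ref{lem:compare}, $g(x)$ differs
from the left side of \eqref{eq:model} by $o(\tau)$. Consequently
$g(0)=\tau+o(\tau)$ and, for $x\in\T'_L$,
\[
g(0)-g(x)=1+\frac{\log|x|}\kappa+o(\tau)=\tau p_L(x)+o(\tau).
\]
By \eqref{eq:ratio},
\[
\frac{1-E_x(e^{-\mu H_L})}\lambda
=\frac{g(0)-g(x)}{\tau+\lambda g(0)}
=\frac{p_L(x)+o(1)}{1+\lambda+o(1)}.
\]
Since $0\le p_L(x)\le1$, this is \eqref{eq:law}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:mean}]
For $h\in[0,\infty]$, the quantity $(1-e^{-\lambda h})/\lambda$ increases to
$h$ as $\lambda\downarrow0$. Fix $L$ and $x$, and let $\lambda\downarrow0$
inside the absolute value in \eqref{eq:law}. Monotone convergence shows that
the supremum in \eqref{eq:mean} is at most the one in \eqref{eq:law}.
\end{proof}

\begin{remark}
Theorem \ref{thm:unified} also holds for a fixed symmetric, irreducible,
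finite range jump law, if $M$ is held fixed and $\sigma^2$ is chosen so that
the covariance matrix is $\sigma^2M^2I$. (We assume that the covariance is a
multiple of $I$.) Indeed, (P1) follows from Taylor's theorem, and (P2) holds
with $\delta'=\pi$ because $\phi<1$ on $B'(\pi)$. Thus \eqref{eq:inner}
covers every $y\in\T'_L$. Since now $\tau\to\infty$, we have $C=o(\tau)$,
and Lemma \ref{lem:compare} follows by summing \eqref{eq:inner}. The rest of
the proof is unchanged.
\end{remark}

\section{Proofs of Theorems \ref{thm:mixing} and \ref{thm:main}}
\label{sec:cox}

Only the normalization has to be changed. Suppose that $s_L>0$ satisfies
$b_L:=\tau/s_L\to b\in(0,\infty)$, and that $p_L(x)\to p$ uniformly over
sets $A_L\subset\T'_L$. Apply \eqref{eq:law} with the bounded sequence
$\lambda b_L$ in place of $\lambda$, and multiply \eqref{eq:mean} by $b_L$.
This shows that, uniformly in $x\in A_L$,
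\begin{equation}\label{eq:rescale}
E_x\bigl(e^{-\lambda H_L/(L^2s_L)}\bigr)\to1-p+\frac p{1+b\lambda}
\qquad\text{and}\qquad E_x\bigl(H_L/(L^2s_L)\bigr)\to pb.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:mixing}]
If $\rho=\infty$, then $M\to\infty$ and $\tau\to1$. Since
$1/\tau\le p_L(x)\le1$, we may use \eqref{eq:rescale} with $s_L=1$,
$A_L=\T'_L$ and $b=p=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $s_L=t_L$ and $A_L=\mathcal A_L(\alpha,v_L)$, which lies in $\T'_L$ for
large $L$. Then
\[
\frac\tau{t_L}=\frac{M^2}{\log L}+\frac1{\pi\sigma^2}\to\beta.
\]
For every $\alpha\in[0,1]$ and large $L$, the points of $A_L$ satisfy
$L^\alpha/(2v_L)\le|x|\le L^\alpha v_L$, so $\log|x|/\log L\to\alpha$
uniformly on $A_L$. Also $\kappa/\log L\to\rho\pi\sigma^2$. By
\eqref{eq:defs}, $p_L(x)\to\alpha'$ uniformly on $A_L$, and
\eqref{eq:rescale} holds with $b=\beta$ and $p=\alpha'$.
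\end{proof}

\end{document}
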